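\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[The limit flag of the pentagram map]{The limit flag of the pentagram map in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwartz proved that the pentagram map shrinks a convex plane polygon to a point, and Glick proved that this point is algebraic over the vertices. Aboud and Izosimov asked whether anything similar happens in higher dimensions. We show that it does for the short-diagonal map in $\R\PP^d$, for every $d$. A convex polygon with at least $2d+1$ vertices converges exponentially to a point if $d$ is even and to a line if $d$ is odd. This limit is the first member of a limit flag, which has one subspace of each even codimension. The whole flag is algebraic, and it can be read off from the infinitesimal monodromy. We also show that a convex polygon with infinitely many vertices, subject to no periodicity condition, converges to the chord joining its two ends.
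\end{abstract}

\maketitle

\section{Introduction}
The pentagram map replaces a plane polygon with the one cut out by its shortest diagonals. B. Khesin and F. Soloviev \cite{KS1} extended it to an integrable map $T$ on polygons in $\R\PP^d$, called the short-diagonal map. We use the description given in \cite{I}. Take $d+2$ consecutive vertices $A_r,\ldots,A_{r+d+1}$ of a polygon $A$ and divide them according to parity. The two halves span subspaces that meet in a point
\begin{displaymath}
B_r = \langle A_r, A_{r+2},\ldots\rangle \cap \langle A_{r+1},A_{r+3},\ldots\rangle,
\end{displaymath}
and these points are the vertices of $B=T(A)$.

In the plane, R. Schwartz \cite{S1} showed that the iterates of a convex polygon shrink exponentially to a point. M. Glick \cite{G} identified the point as an eigenvector of an explicit conserved operator. He also remarked that nothing like preservation of convexity was known for the generalized pentagram maps. Q. Aboud and A. Izosimov \cite{AI} recognized Glick's operator as an infinitesimal monodromy and asked whether this monodromy governs a limit point in higher dimensions. As they noted, the existence of such a point was itself open under any convexity-type hypothesis. Collapse theorems are available for certain other planar systems \cite{S2,S3} and for axis-aligned polygons in higher dimensions \cite{Y}; see \cite{St} for related conjectures.

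This paper answers the question for the short-diagonal map in all dimensions. Call an $n$-gon $A$ in $\R\PP^d$ \emph{convex} if its vertices have lifts $u_i\in\R^{d+1}$, $i \in \Z$, with $u_{i+n}=(-1)^du_i$, such that the determinants
\begin{displaymath}
|u_{i_0},u_{i_1},\ldots,u_{i_d}|, \qquad i_0<i_1<\cdots<i_d<i_0+n,
\end{displaymath}
are nonzero and all of one sign. Equivalently, $u_1,\ldots,u_n$ represent a point of the positive Grassmannian. For even $d$ these are the vertex sequences of cyclic polytopes. Throughout, $d\geq 2$. We call $p$ \emph{admissible} if $1\leq p\leq d-1$ and $d+1-p$ is even.

\begin{thm} \label{thmMain}
Let $A$ be a convex $n$-gon in $\R\PP^d$ with $n\geq 2d+1$. Then every $T^k(A)$, $k \geq 0$, is convex. There are nested subspaces $E_p\subset\R^{d+1}$, one of each admissible dimension $p$, with the following properties.
\begin{enumerate}
\item The span of any $p$ distinct vertices of $T^k(A)$ converges to $\PP(E_p)$ as $k\to\infty$, exponentially and uniformly in the choice of vertices.
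\item The Pl\"ucker coordinates of $E_p$, suitably scaled, lie in an extension of degree at most $\binom{d+1}{p}$ of the field generated by the coordinates of the vertices of $A$.
\end{enumerate}
In particular, for even $d$ the polygons converge to a point of degree at most $d+1$. For odd $d$ they converge to a line of degree at most $\binom{d+1}{2}$.
\end{thm}

Some lower bound on $n$ is needed, as $T$ degenerates when $n=2d$. To compute the flag, lift $B_r$ to
\begin{displaymath}
u'_r=\sum_{\substack{r\leq j\leq r+d+1\\ j-r \text{ even}}}|u_r,\ldots,\widehat{u_j},\ldots,u_{r+d+1}|\,u_j,
\end{displaymath}
where the hat marks an omitted vector. Define a linear map $L_A:\R^{d+1}\to\R^{d+1}$ by
\begin{equation} \label{eqL0}
L_A(v)=\sum_{r=1}^n \frac{|u_{r+1},\ldots,u_{r+d},v|}{|u_r,\ldots,u_{r+d}|\,|u_{r+1},\ldots,u_{r+d+1}|}\,u'_r,
\end{equation}
and list its eigenvalues so that $|\lambda_1|\geq\cdots\geq|\lambda_{d+1}|$.

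\begin{prop} \label{propFlag}
For each admissible $p$ we have $|\lambda_p|>|\lambda_{p+1}|$, and $E_p$ is the invariant subspace of $L_A$ belonging to $\lambda_1,\ldots,\lambda_p$.
\end{prop}

\begin{ex}
Let $A$ be the heptagon in $\R\PP^3$ with vertices $(x,y,z)=(t,t^2,t^3)$ for $t=-3,\ldots,3$. Using the lifts $(1,t,t^2,t^3)$ we find
\begin{displaymath}
L_A=\left[\begin{array}{cccc}
0 & 49/3 & 0 & 14/3\\
-21 & 0 & -14 & 0\\
0 & 245/6 & 0 & 49/6\\
-99 & 0 & -56 & 0
\end{array}\right].
\end{displaymath}
The characteristic polynomial is $\lambda^4+1834\lambda^2+12005$, with roots near $\pm 42.75i$ and $\pm 2.56i$. The first pair gives the limit line
\begin{displaymath}
y=\frac{8+\sqrt{4229}}{35}\approx 2.087,\qquad z=\frac{1+6\sqrt{4229}}{91}\,x\approx 4.299\,x.
\end{displaymath}
For comparison, $T^2(A)$ has a vertex at $(11/9,19/9,47/9)$, where $y\approx 2.111$ and $z/x\approx 4.273$.
\end{ex}

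Our second result drops periodicity altogether. An \emph{infinite convex polygon} is a bounded sequence $(A_i)_{i\in\Z}$ in $\R^d$ such that the ordered determinants of the lifts $(1,A_i)$ are nonzero and all of one sign. A hyperplane crosses such a polygon at most $d$ times, so the ends $A_{\pm\infty}=\lim_{i\to\pm\infty}A_i$ exist. They may coincide.

\begin{thm} \label{thmInfinite}
For every infinite convex polygon $A$ in $\R^d$, the closed convex hulls of the polygons $T^k(A)$ decrease to the segment $[A_{-\infty},A_{+\infty}]$.
\end{thm}

This appears to be new even in the plane. The proof of Theorem \ref{thmMain} rests on the first two of the following facts.
\begin{itemize}
\item (Propositions \ref{propTSigns} and \ref{propLSigns}) Neither $T$ nor $L_A$ can increase the number of times that a hyperplane crosses $A$.
\item (Theorem \ref{thmConserve}) $L_{T(A)}=L_A$.
\item (Proposition \ref{propMonodromy}) $L_A$ is the infinitesimal monodromy of $A$.
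\item (Proposition \ref{propPlane}) If $d=2$ then $(L_A+nI)/2$ is Glick's operator.
\end{itemize}

The first item replaces the nesting of convex hulls on which \cite{S1} and \cite{G} rely. Convex hulls only detect $E_1$, and in odd dimensions a closed convex polygon does not have one. The two halves of this item turn out to be the same statement, applied once to $A$ and once to the Gale dual of its dual polygon. The half concerning $L_A$ is what yields algebraicity, since an invariant subspace need not be algebraic unless it is isolated.

The second item comes from a local identity, which also holds for infinite polygons. There the compactness used for closed polygons is not available. We use the identity instead to attach a finite mass to a cap of the polygon, and we show that every step removes a fixed amount of this mass.

The question in \cite{AI} also mentions the dented maps of \cite{KS2}. Our sign arguments do not apply to them as they stand, and we do not treat them here.

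\section{Elementary properties of $L_A$}
Put $m=d+1$. Any $m+1$ consecutive lifts of a convex polygon satisfy a linear relation, unique up to scale. By Cramer's rule it has the form
\begin{equation} \label{eqRel}
\sum_{j=r}^{r+m}(-1)^{j-r}M_{rj}u_j=0,\qquad M_{rj}>0.
\end{equation}
Set $M_{rj}=0$ for all other $j$, and scale the rows so that $M_{r+n,j+n}=M_{rj}$. We call $M$ a \emph{relation matrix} of the polygon. Write $M=M_e+M_o$, where $M_e$ holds the entries with $j-r$ even, and let $D=M_e-M_o$. Then $Du=0$, and
\begin{equation} \label{eqT}
u'=M_eu=M_ou=\tfrac12Mu
\end{equation}
is a lift of $T(A)$.

Let $\psi_r$ be the linear functional that vanishes on $u_{r+1},\ldots,u_{r+d}$ and satisfies
\begin{equation} \label{eqpsi}
\psi_r(u_{r+m})=\frac{1}{M_{r,r+m}},\qquad\text{equivalently}\qquad \psi_r(u_r)=\frac{(-1)^d}{M_{rr}}.
\end{equation}
Then $\psi_{r+n}=(-1)^d\psi_r$, and \eqref{eqL0} becomes
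\begin{equation} \label{eqL1}
L_A(v)=\sum_{r=1}^n\psi_r(v)u'_r.
\end{equation}
Each term is $n$-periodic in $r$. It is unchanged if the lifts or the rows of $M$ are rescaled. It follows that $L_{\gamma(A)}=\gamma L_A\gamma^{-1}$ for $\gamma\in GL_m(\R)$.

The next two propositions hold both for convex $n$-gons with $n\geq 2d+1$ and for infinite convex polygons.

\begin{prop} \label{propTP2}
If $r<s$ and $i<j$ then $M_{rj}M_{si}\leq M_{ri}M_{sj}$.
\end{prop}

\begin{proof}
We may assume the left side is positive, so $s\leq i<j\leq r+m$. Then all entries between the four corners are positive, and it is enough to treat $s=r+1$. Eliminating $u_i$ from the relations in rows $r$ and $r+1$ gives
\begin{displaymath}
\sum_{l=r}^{r+m+1}(-1)^l(M_{rl}M_{r+1,i}-M_{ri}M_{r+1,l})u_l=0.
\end{displaymath}
This is a relation among $m+1$ vertices within one period, so its coefficients alternate in sign when $l=i$ is skipped. The bracket is positive for $l=r$. Hence it is negative for $l>i$.
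\end{proof}

\begin{prop} \label{propAdjoint}
For every $j$ we have $\sum_r D_{rj}\psi_r=0$. For every $s\in\Z$, vector $v$, and linear functional $f$,
\begin{equation} \label{eqFlux}
\sum_{r<s}\psi_r(v)\sum_{j\geq s}D_{rj}f(u_j)=(-1)^mf(v).
\end{equation}
\end{prop}

\begin{proof}
Let $G_{ir}=\psi_r(u_i)$ for $i>r$ and $G_{ir}=0$ otherwise. Note that $G_{ir}=0$ whenever $i<r+m$. The entry $(DG)_{sr}$ therefore vanishes for $s<r$. It equals $(-1)^m$ for $s=r$ by \eqref{eqpsi}, and it vanishes for $s>r$ because $Du=0$. So $DG=(-1)^mI$. After an index shift both matrices are lower triangular with nonzero diagonal. Hence $GD=(-1)^mI$ as well, that is,
\begin{displaymath}
\sum_{r<i}\psi_r(u_i)D_{rj}=(-1)^m\delta_{ij}.
\end{displaymath}
Taking $i>j$ shows that $\sum_rD_{rj}\psi_r$ vanishes on a spanning set. Next take $i\geq s$, multiply by $f(u_j)$, and sum over $j\geq s$. The rows $r\geq s$ contribute nothing since $Du=0$. This proves \eqref{eqFlux} for $v=u_i$, and these vectors span.
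\end{proof}

The scaling symmetry of $T$ deforms $Du=0$ to the recurrence $(zM_e-M_o)u(z)=0$; see \cite{KS1,I}. Its monodromy is the matrix $\mu(z)$ with $u_{i+n}(z)=\mu(z)u_i(z)$. We normalize by keeping $u_0,\ldots,u_d$ fixed.

\begin{prop} \label{propMonodromy}
The derivative of $\mu(z)$ at $z=1$ is $L_A$.
\end{prop}

\begin{proof}
The derivative $\dot u$ satisfies $D\dot u=-u'$ and $\dot u_0=\cdots=\dot u_d=0$. Since $DG=(-1)^mI$, we get $\dot u_i=(-1)^d\sum_{0\leq r<i}\psi_r(u_i)u'_r$ for $i\geq0$. Therefore
\begin{displaymath}
\dot\mu\,u_i=\dot u_{i+n}-(-1)^d\dot u_i=L_A(u_i). \qedhere
\end{displaymath}
\end{proof}

\begin{prop} \label{propPlane}
If $d=2$ then $L_A=2\Gamma-nI$, where
\begin{displaymath}
\Gamma(v)=nv-\sum_{j=1}^n\frac{|u_{j-1},v,u_{j+1}|}{|u_{j-1},u_j,u_{j+1}|}u_j
\end{displaymath}
is the operator of \cite{G}.
\end{prop}

\begin{proof}
Fix $j$ and let $x_a=M_{j-a,j}\psi_{j-a}$. The coefficient of $u_j$ in \eqref{eqL1} is $x_0+x_2$. In Glick's second formula for $\Gamma$ \cite[(3.2)]{G} it is $x_0+x_3$. By Proposition \ref{propAdjoint} the difference is $x_2-x_3=x_1-x_0$. This functional vanishes at $u_{j\pm1}$ and equals $-1$ at $u_j$. Hence $L_A-\Gamma=\Gamma-nI$.
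\end{proof}

\section{Counting sign changes}
Let $g$ be a real sequence that is $n$-periodic or $n$-antiperiodic. Assign signs to its zeros in all ways that respect this symmetry. Let $S^-(g)$ and $S^+(g)$ be the least and the greatest number of sign changes per period that result. Both are even in the periodic case and odd in the antiperiodic case. The function $S^-$ is lower semicontinuous and $S^+$ is upper semicontinuous. If $\hat g_i=(-1)^ig_i$ then
\begin{equation} \label{eqAlt}
S^-(g)+S^+(\hat g)=n.
\end{equation}
For a linear functional $f$, let $S_A^\pm(f)$ denote $S^\pm$ of the sequence $f(u_i)$. These numbers have the parity of $d$.

We use four standard facts about sequences with $u_{i+n}=(-1)^du_i$.
\begin{enumerate}
\item[(F1)] The sequence is convex if and only if $S^+_A(f)\leq d$ for all $f\neq0$. This is a theorem of Gantmacher and Krein; see \cite{K}.
\item[(F2)] If $A$ is convex then so is the dual polygon $(\psi_r)$. In other words, the twist map preserves the positive Grassmannian \cite{MS}.
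\item[(F3)] If a subspace of $\R^n$ has positive Pl\"ucker coordinates, then so does its orthogonal complement after every other coordinate of $\R^n$ is negated; see \cite{K}.
\item[(F4)] If the ordered maximal minors of $u_1,\ldots,u_n$ are nonnegative and the $n$ cyclically consecutive ones are nonzero, then all are positive. This holds because a positroid cell is determined by its Grassmann necklace \cite[\S\S16--17]{P}.
\end{enumerate}

The following is a discrete Rolle theorem. Its proof is the knot insertion argument from the theory of splines \cite{LR}.

\begin{prop} \label{propRolle}
Let $N$ be a relation matrix of a convex $n$-gon with lifts $w_i\in\R^h$, where $n>h$. Let $g$ be periodic or antiperiodic, with at most $h$ zeros per period. Suppose that either $S^-(g)<n-h$ or $S^-(g)=S^+(g)=n-h$. Then
\begin{displaymath}
S^+(Ng)\leq S^-(g).
\end{displaymath}
\end{prop}

\begin{proof}
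Orient $\R^h$ so that the ordered determinants of $w$ are positive. Let $J=\{\cdots<j_0<j_1<\cdots\}$ be an $n$-periodic set of integers with at least $h$ elements per period. Cramer's rule gives a relation among $w_{j_a},\ldots,w_{j_{a+h}}$, which we regard as a functional on sequences:
\begin{displaymath}
R^J_a(x)=\sum_{b=0}^h(-1)^b\,|w_{j_a},\ldots,\widehat{w_{j_{a+b}}},\ldots,w_{j_{a+h}}|\,x_{j_{a+b}}.
\end{displaymath}
The first and last determinants here are positive. The others are positive if $J$ has more than $h$ elements per period, and zero if it has exactly $h$. Let $y^J$ be the sequence $y^J_a=R^J_a(\hat g)$. We count its sign changes over one period of $J$.

Let $q=n-S^-(g)=S^+(\hat g)$. Choose $J$ with $q$ elements per period such that $(-1)^a\hat g_{j_a}\geq0$ for all $a$. If $q>h$, then any $h+1$ consecutive elements of $J$ include one at which $g\neq0$. If $q=h$, then $S^-(\hat g)=q$ by hypothesis, and we choose $J$ so that all the inequalities are strict. In both cases $(-1)^ay^J_a>0$, so $S^-(y^J)=q$.

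Now form $J'$ by adding one residue class modulo $n$ to $J$. Let $b(a)$ be the position of $j_a$ in $J'$. At most one new element lies between $j_a$ and $j_{a+h}$. If none does then $R^J_a=R^{J'}_{b(a)}$. Otherwise
\begin{displaymath}
R^J_a=\alpha R^{J'}_{b(a)}+\beta R^{J'}_{b(a)+1},
\end{displaymath}
because the relations among $h+2$ spanning vectors form a plane. Comparing first coefficients gives $\alpha>0$, and comparing last coefficients gives $\beta>0$. So, up to positive factors, $y^J$ samples the piecewise linear interpolation of $y^{J'}$ at an increasing sequence of points. Hence $S^-(y^{J'})\geq S^-(y^J)$.

Repeating this step gives $S^-(y^{\Z})\geq q$. But $y^\Z_r$ is a positive multiple of $(-1)^r(Ng)_r$. The result follows from \eqref{eqAlt}.
\end{proof}

From here through Section \ref{secMain}, $A$ is a convex $n$-gon in $\R\PP^d$ with $n\geq2d+1$.

\begin{prop} \label{propTSigns}
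For every $f\neq0$ we have $S^+_{T(A)}(f)\leq S^-_A(f)$. In particular, $T(A)$ is convex.
\end{prop}

\begin{proof}
The sequence $g_i=f(u_i)$ has at most $d$ zeros per period, and $S^+(g)\leq d\leq n-m$. So Proposition \ref{propRolle} applies with $N=M$ and $h=m$. Now use \eqref{eqT} and (F1).
\end{proof}

The next proof uses the fact that the numbers $\psi_r(u_i)$ are themselves the coefficients of the recurrence of a second polygon. This is a form of the Gale duality between friezes and difference equations described in \cite{MOST}.

\begin{prop} \label{propLSigns}
For every $f\neq0$ we have $S^+_A(f\circ L_A)\leq S^-_A(f)$. In particular, $L_A$ is invertible.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the $n$-dimensional space of sequences with $c_{r+n}=(-1)^dc_r$. Let $\mathcal V\subset\mathcal S$ consist of the sequences $(\psi_r(v))_r$ for $v\in\R^m$. Let $e_r\in\mathcal S$ equal $1$ at $r$ and vanish off $r+n\Z$. Define $w_r$ to be the image of $(-1)^re_r$ in $\mathcal S/\mathcal V$. This quotient has dimension $h=n-m$, and $w_{r+n}=(-1)^{h-1}w_r$. By (F2) and (F3), the $w_r$ are lifts of a convex $n$-gon.

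The number $\psi_r(u_{s+n})$ is positive for $s\leq r\leq s+h$ and zero for $s+h<r<s+n$. Put $N_{sr}=\psi_r(u_{s+n})$ for $s\leq r\leq s+h$, and $N_{sr}=0$ otherwise. Then $\sum_rN_{sr}e_r$ is the element of $\mathcal V$ given by $v=u_{s+n}$. Hence $\sum_r(-1)^rN_{sr}w_r=0$, and $N$ is a relation matrix of $w$.

Let $g_r=f(u'_r)$. By \eqref{eqL1},
\begin{displaymath}
f(L_A(u_{s+n}))=(Ng)_s.
\end{displaymath}
Since $T(A)$ is convex, $g$ has at most $d\leq h$ zeros per period and $S^-(g)\leq d<n-h$. Propositions \ref{propRolle} and \ref{propTSigns} now give
\begin{displaymath}
S_A^+(f\circ L_A)\leq S^-_{T(A)}(f)\leq S_A^-(f).
\end{displaymath}
The zero sequence has $S^+\geq n-1>d$, so $f\circ L_A\neq0$.
\end{proof}

\section{Conservation under the pentagram map}
Let $M'$, $D'$ and $\psi'_r$ be the objects attached to $T(A)$ and its lift $u'$. We begin with the local form of the conservation law.

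\begin{prop} \label{propLocal}
For every $j$,
\begin{displaymath}
\psi_j=\sum_{j-r\text{ \rm even}}M'_{rj}\psi'_r=\sum_{j-r\text{ \rm odd}}M'_{rj}\psi'_r.
\end{displaymath}
\end{prop}

\begin{proof}
The two sums are equal by Proposition \ref{propAdjoint}. Call their common value $\chi$.

For $r+1\leq s\leq r+d$, one of the two expressions $(M_eu)_s$ and $(M_ou)_s$ for $u'_s$ involves only $u_{r+2},u_{r+4},\ldots,u_{r+2d}$. Since $u'_{r+1},\ldots,u'_{r+d}$ are independent,
\begin{equation} \label{eqKer}
\ker\psi'_r=\operatorname{span}(u_{r+2},u_{r+4},\ldots,u_{r+2d}).
\end{equation}

Let $j+1\leq i\leq j+d$, and evaluate $\chi(u_i)$ using the sum in which $r$ has the parity of $i$. Its terms have $j-m\leq r\leq j$, so $r+1\leq i\leq r+2d+1$. By parity $r+2\leq i\leq r+2d$, and every term vanishes by \eqref{eqKer}. So $\chi$ is a multiple of $\psi_j$.

Evaluate $\chi(u_j)$ using the first sum. By \eqref{eqKer} only the term $r=j$ survives. Again by \eqref{eqKer}, $\psi'_j(u'_j)=M_{jj}\psi'_j(u_j)$. Hence \eqref{eqpsi} gives
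\begin{displaymath}
\chi(u_j)=\frac{M'_{jj}\psi'_j(u'_j)}{M_{jj}}=\frac{(-1)^d}{M_{jj}}=\psi_j(u_j). \qedhere
\end{displaymath}
\end{proof}

\begin{thm} \label{thmConserve}
$L_{T(A)}=L_A$.
\end{thm}

\begin{proof}
Using periodicity to exchange the order of summation,
\begin{displaymath}
L_{T(A)}(v)=\sum_{r=1}^n\psi'_r(v)\sum_{j-r\text{ even}}M'_{rj}u'_j=\sum_{j=1}^n\psi_j(v)u'_j=L_A(v). \qedhere
\end{displaymath}
\end{proof}

We also need a conserved quantity with compact level sets, to play the role of the product of cross ratios in \cite{S1}. Let
\begin{displaymath}
\kappa(A)=\prod_{r=1}^n\frac{M_{r,r+1}}{M_{rr}}.
\end{displaymath}
This is a projective invariant, independent of the scaling of lifts and rows.

\begin{prop} \label{propCompact}
We have $\kappa(T(A))=\kappa(A)$. The convex $n$-gons with a given value of $\kappa$ are represented, up to projective equivalence, by a compact set of convex lifted polygons.
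\end{prop}

\begin{proof}
The matrix $M'_eM_o-M'_oM_e$ sends $u$ to $D'u'=0$. Its row $r$ involves only the $m$ vectors $u_{r+1},u_{r+3},\ldots,u_{r+2d+1}$, which are independent because $2d<n$. So $M'_eM_o=M'_oM_e$. This is the refactorization identity of \cite{I}. Its $(r,r+1)$ entry reads
\begin{displaymath}
M'_{rr}M_{r,r+1}=M'_{r,r+1}M_{r+1,r+1},
\end{displaymath}
and multiplying over $r$ gives $\kappa(T(A))=\kappa(A)$.

Let $c=\kappa(A)^{1/n}$. Rescale lifts and rows by positive periodic factors so that $M_{rr}=1$ and $M_{r,r+1}=c$ for all $r$. For $r\leq j<r+m$, Proposition \ref{propTP2} gives
\begin{displaymath}
\frac{M_{r,j+1}}{M_{rj}}\leq\frac{M_{j,j+1}}{M_{jj}}=c.
\end{displaymath}
So all entries of $M$ are bounded in terms of $c$. Let $\Delta_r=|u_r,\ldots,u_{r+d}|$. The ratios $\Delta_r/\Delta_{r+1}=M_{r,r+m}$ are bounded above and have product $1$ over a period. So they are also bounded away from zero.

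Apply a linear map taking $u_1,\ldots,u_m$ to the standard basis. Then \eqref{eqRel} bounds $u_1,\ldots,u_n$, and all $\Delta_r$ are bounded away from zero. By (F4), every limit of such polygons is convex.
\end{proof}

\section{Proof of main theorem} \label{secMain}
Fix an admissible $p$ and write $L_A^*f=f\circ L_A$. Let
\begin{displaymath}
K(A)=\{f\neq0: S^-_A(f)<p\}\cup\{0\}.
\end{displaymath}
This set is closed and invariant under scaling. Every $f$ with $S_A^+(f)<p$ is an interior point of it.

We use the following extension of Perron's theorem, due to Fusco and Oliva \cite{FO}. Let $K$ be a closed subset of a finite-dimensional real vector space, invariant under multiplication by real scalars. Suppose the largest dimension of a subspace contained in $K$ is $p$, which is positive and less than the full dimension. Suppose a linear map sends $K\setminus\{0\}$ into the interior of $K$. Then the space is a direct sum $F\oplus W$ of invariant subspaces such that $\dim F=p$, the set $F\setminus\{0\}$ lies in the interior of $K$, and $W\cap K=\{0\}$. Moreover, every eigenvalue on $F$ has larger modulus than every eigenvalue on $W$.

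\begin{prop} \label{propGap}
These hypotheses hold for $K(A)$ and $L_A^*$. In particular, $|\lambda_p|>|\lambda_{p+1}|$.
\end{prop}

\begin{proof}
The functionals vanishing on $u_1,\ldots,u_{m-p}$ form a subspace of dimension $p$. A nonzero member of it has an even number $m-p$ of consecutive zeros, so
\begin{displaymath}
S_A^-(f)\leq S_A^+(f)-(m-p)\leq p-1.
\end{displaymath}
Thus this subspace lies in $K(A)$. On a subspace of dimension $p+1$, the evaluations at some $p+1$ vertices are independent. Such a subspace contains a functional that strictly alternates in sign on these vertices, and so it does not lie in $K(A)$. Finally, $L_A^*$ maps $K(A)\setminus\{0\}$ into the interior of $K(A)$ by Proposition \ref{propLSigns}.
\end{proof}

Let $F\oplus W$ be the resulting splitting, and define $E_p\subset\R^m$ to be the annihilator of $W$. It is the invariant subspace of $L_A$ belonging to $\lambda_1,\ldots,\lambda_p$. In particular, the $E_p$ are nested. By Theorem \ref{thmConserve}, the spaces $F$, $W$ and $E_p$ are the same for all polygons in the orbit of $A$.

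\begin{prop} \label{propShrink}
There are constants $C>0$ and $t>1$ with the following property. If $\varphi\in F$, $w\in W$, and $f=\varphi+w$ satisfies $S^+_{T^{k+1}(A)}(f)\geq p$, then
\begin{displaymath}
\|\varphi\|\leq Ct^{-k}\|w\|.
\end{displaymath}
\end{prop}

\begin{proof}
For a convex $n$-gon $P$, let $\Lambda_{P,t}$ be the identity on the space $F$ of $P$ and multiplication by $t$ on the space $W$ of $P$. The spectral gap implies that this map is continuous in $P$ and $t$.

Let $P$ range over the compact set given by Proposition \ref{propCompact} for the value $\kappa(A)$. The pairs $(P,f)$ with $f\in K(P)$ and $\|f\|=1$ form a compact set. The condition
\begin{displaymath}
S^+_{T(P)}(\Lambda_{P,t}f)<p
\end{displaymath}
is open in $(P,f,t)$, and it holds on this set at $t=1$ by Proposition \ref{propTSigns}. Hence there is a single $t>1$ for which
\begin{displaymath}
\Lambda_{P,t}K(P)\subseteq K(T(P))
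\end{displaymath}
for all these $P$. The inclusion is projectively invariant, so it holds for every $P=T^k(A)$. Along the orbit $\Lambda_{P,t}$ is one fixed map $\Lambda$. Therefore
\begin{displaymath}
\Lambda^kK(A)\subseteq K(T^k(A)).
\end{displaymath}

Since $F\setminus\{0\}$ lies in the interior of $K(A)$, there is an $\epsilon>0$ such that $K(A)$ contains all $\varphi+w$ with $\|w\|\leq\epsilon\|\varphi\|$. So $K(T^k(A))$ contains all $\varphi+w$ with $\|w\|\leq\epsilon t^k\|\varphi\|$. By Proposition \ref{propTSigns}, a nonzero $f$ as in the statement is not in $K(T^k(A))$. Take $C=1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} and Proposition \ref{propFlag}]
The iterates are convex by Proposition \ref{propTSigns}, and the spectral gaps are given by Proposition \ref{propGap}.

Let $Y\subset\R^m$ be spanned by the lifts of $p$ distinct vertices of $T^{k+1}(A)$, and let $f\neq0$ vanish on $Y$. Start from a vertex where $f$ is nonzero and give each zero the sign opposite to that of its predecessor. This shows that $S^+_{T^{k+1}(A)}(f)\geq p$. By Proposition \ref{propShrink}, the annihilator of $Y$ is within $O(t^{-k})$ of $W$, and the two have the same dimension. So $Y$ is within $O(t^{-k})$ of $E_p$, which proves (1).

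The Pl\"ucker vector of $E_p$ is an eigenvector of $\bigwedge^pL_A$ with eigenvalue $\lambda_1\cdots\lambda_p$. This eigenvalue is simple because $|\lambda_p|>|\lambda_{p+1}|$. By \eqref{eqL0}, $\bigwedge^pL_A$ is a matrix of size $\binom{d+1}{p}$ over the field generated by the coordinates of the vertices. Adjoining $\lambda_1\cdots\lambda_p$ gives an extension of degree at most $\binom{d+1}{p}$ over which the eigenline is defined. This proves (2).
\end{proof}

\section{Infinite polygons}
Let $A$ be an infinite convex polygon. Any $n$ consecutive vertices of $A$ form a convex $n$-gon, and $T$ is defined locally. So $T(A)$ is again an infinite convex polygon, and Proposition \ref{propLocal} holds for $A$. By \eqref{eqT}, each $B_r$ is a convex combination of $A_r,\ldots,A_{r+m}$ with positive weights. It follows that $T(A)$ has the same ends as $A$ and that the closed convex hulls decrease. We identify affine functions on $\R^d$ with linear functionals on $\R^m$.

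Say that $f$ \emph{cuts a cap} from $A$ if $f(A_{\pm\infty})<0$ and there are $s\leq t$ such that $f(A_i)\geq0$ for $s\leq i\leq t$, with at least one strict inequality, while $f(A_i)\leq0$ for all other $i$. Let $v=(1,A_{+\infty})$. Since $\psi_r(u_i)>0$ for all $i\geq r+m$, we have $\psi_r(v)\geq0$. Define the mass of the cap to be
\begin{displaymath}
\Phi(A)=\sum_{r\in\Z}\psi_r(v)\max(f(u'_r),0).
\end{displaymath}
The terms are nonnegative, only finitely many are nonzero, and none depends on the positive scaling of lifts or rows.

\begin{prop} \label{propMass}
If $f$ cuts a cap from both $T(A)$ and $T^2(A)$, then
\begin{displaymath}
\Phi(A)-\Phi(T(A))\geq\tfrac14|f(A_{+\infty})|.
\end{displaymath}
\end{prop}

\begin{proof}
Let $s\leq t$ describe the cap of $T(A)$. Let $a_r$, $b_r$ and $c_r$ be the sums of $M'_{rj}|f(u'_j)|$ over $j<s$, over $s\leq j\leq t$, and over $j>t$, respectively. On the lift $\frac12M'u'$ of $T^2(A)$, the values of $f$ are $\frac12(b_r-a_r-c_r)$. Proposition \ref{propLocal} gives $\psi_j=\frac12\sum_rM'_{rj}\psi'_r$, so $\Phi(A)=\frac12\sum_r\psi'_r(v)b_r$. Subtracting,
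\begin{equation} \label{eqDrop}
\Phi(A)-\Phi(T(A))=\frac12\sum_r\psi'_r(v)\min(b_r,\,a_r+c_r).
\end{equation}

Since $f$ is positive at some vertex of $T^2(A)$, there is a $q$ with $a_q+c_q<b_q$. For $r\geq q$, Proposition \ref{propTP2} gives $a_rb_q\leq a_qb_r$, and so $a_r\leq b_r$. In the same way $c_r\leq b_r$ for $r\leq q$.

Let $x_r=\sum_{j\geq s}D'_{rj}f(u'_j)$. Clearly $|x_r|\leq b_r+c_r$. Because $D'u'=0$, we also have $|x_r|\leq a_r$. So for every $r$,
\begin{displaymath}
|x_r|\leq\min(a_r,2b_r)\leq2\min(b_r,\,a_r+c_r).
\end{displaymath}
By \eqref{eqFlux}, $|f(v)|\leq\sum_r\psi'_r(v)|x_r|$. Comparing with \eqref{eqDrop} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmInfinite}]
All the closed hulls contain $[A_{-\infty},A_{+\infty}]$. Suppose they also all contain a point $O$ not on this segment. Then $O$ is a convex combination of $A_{\pm\infty}$ and finitely many vertices of $T(A)$, with positive weight on some $B_r$. As $B_r$ is interior to $\conv(A)$, so is $O$. Hence $O\in\conv(A_s,\ldots,A_t)$ for some $s\leq t$.

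There is an affine function $g$ that is positive on $A_s,\ldots,A_t$ and nonpositive on all other vertices. For even $d$, take one that vanishes on $A_{s-d+1},\ldots,A_{s-1}$ and $A_{t+1}$. For odd $d$, take functions of norm one that vanish on $A_{s-d+2},\ldots,A_{s-1}$, $A_{t+1}$ and $A_{-N}$ and are positive on $A_s,\ldots,A_t$. Let $g$ be a limit point of these as $N\to\infty$. It satisfies the required inequalities weakly. If it vanished at one of $A_s,\ldots,A_t$, it would vanish at $d$ vertices. Since $d$ is odd, it would then have opposite signs far to the left and far to the right, which is impossible.

Let $f=g-\epsilon$ with $\epsilon>0$ small. Then $f$ cuts a cap from $A$, and $f(O)>0$. We claim that $f$ cuts a cap from every $T^k(A)$. It is negative at the ends. It is positive at some vertex, because $O$ lies in the closed hull. So it suffices to show that $f$ changes sign at most twice. Suppose this holds for $T^k(A)$. Close up a long stretch of $T^k(A)$ to a convex $n$-gon, on which $S^-(f)\leq3$. By Proposition \ref{propTSigns}, $f$ changes sign at most three times along $T^{k+1}(A)$. The number of changes is even, and the claim follows.

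By Proposition \ref{propMass}, the nonnegative numbers $\Phi(T^k(A))$ decrease by at least $\epsilon/4$ at every step. This is a contradiction.
\end{proof}

\end{document}
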